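\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\As}{\mathrm{As}}
\newcommand{\Trd}{\mathrm{Trd}}
\newcommand{\Nrd}{\mathrm{Nrd}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\diag}{\mathrm{diag}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

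\title{Epsilon Dichotomy for the Twisted Theta Correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we study the Galois twist of the equal rank theta correspondence, in which the dual pair is replaced by an inner form of $\GL_n$ over a quadratic extension. We prove an epsilon dichotomy that determines all the tempered quotients of the Weil representation over a $p$-adic field, for every $n$ and $p$. Then we show that the global theta period of a tempered cusp form detects the central value of its standard $L$-function.
\end{abstract}
\maketitle

\section{Introduction and main results}

Let $F$ be a local field of characteristic $0$, and let $G$ be a reductive group over $F$ acting on a symplectic space $V$. We use the same letter for a group and its $F$-points. Given a splitting of the metaplectic cover over $G$, the Weil representation restricts to a representation $\omega$ of $G$. For an irreducible smooth representation $\pi$ of $G$, set
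$$m(\pi)=\dim\Hom_G(\omega,\pi).$$
We call $\pi$ distinguished if $m(\pi)\neq 0$. When $V$ is multiplicity free, the relative Langlands program \cite{BZSV} predicts that $m(\pi)$ can be read off from the Langlands parameter of $\pi$.

The basic examples are the dual pairs of equal rank. For $\GL_n\times\GL_n$ acting on $T^*M_n$, this is the theory of Godement and Jacquet (see \cite{Min}). For $U_n\times U_n$, it is the theta dichotomy of Harris--Kudla--Sweet \cite{HKS} and Gan--Ichino \cite{GI}: the parameters of the two factors agree up to twist, and the root number of the standard $L$-function selects the inner form. In the duality of \cite{BZSV}, this model is paired with the Rankin--Selberg model, whose unitary form is the Fourier--Jacobi case of the Gan--Gross--Prasad conjecture \cite{GGP}.

In \cite{GGP2}, Gan, Gross and Prasad twisted the Fourier--Jacobi model by a Galois automorphism exchanging the two factors. This replaces $U_n\times U_n$ by $\GL_n(E)$, where $E/F$ is quadratic (see \cite{Le} for their local conjecture). The theta model admits the same twist. Namely, $\GL_n(E)$ acts on $M_n(E)$ by $x\mapsto gx\bar g^{-1}$ and preserves the Hermitian form $\mathrm{tr}(x\bar y)$. We call the decomposition of the resulting Weil representation the twisted theta correspondence. There is no longer a commuting pair of groups, so see-saw identities and the conservation relation are not available.

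For $n=1$ the local problem was solved by Moen \cite{Moe} and Rogawski \cite{Rog}, and the global one by Yang \cite{Yan}. For $n=2$ it is a variant of the toric period problem of Tunnell, Saito and Waldspurger \cite{Tun,Sai,Wal85}. For $n\geq 3$ we know of no earlier result, and of no precise conjecture in print. We solve the problem for tempered representations in every rank, and for all inner forms.

\subsection{The model and the main results}
Let $B$ be a central simple $F$-algebra of degree $2n$ containing $E$. Let $A$ be the centralizer of $E$ in $B$, and put
$$G=A^\times,\qquad V=\{x\in B\mid xz=\bar zx\ \text{for all}\ z\in E\}.$$
Then $G$ is an inner form of $\GL_n(E)$, and $V=Aj$ for an invertible element $j\in V$. Fix a nontrivial character $\psi$ of $F$ and an element $\delta\in E^\times$ of trace $0$. Put
$$\langle x,y\rangle=\Trd_{B/F}(\delta xy),\qquad \psi_E(z)=\psi(\mathrm{Tr}_{E/F}(\delta z)).$$
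The form $\langle\,,\rangle$ on $V$ is symplectic, and $G$ preserves it under conjugation. In Section \ref{sec weil} we attach to these data a canonical Weil representation $\omega$ of $G$. The case $B=M_{2n}(F)$ is the model described above.

Write $B=M_r(D)$ with $D$ a division algebra, and let $e(B)=(-1)^r$ be the Kottwitz sign of $B^\times$. For a representation $\pi$ of $G$, let $\pi^*(g)=\pi^\vee(j^{-1}gj)$. If $\pi$ is tempered, let $\phi_\pi$ be its Langlands parameter, which is an $n$-dimensional representation of the Weil--Deligne group of $E$. We put
$$\epsilon(\pi)=\epsilon(\tfrac12,\phi_\pi,\psi_E).$$

\begin{thm}[{\bf Epsilon Dichotomy}]\label{main}
Let $F$ be a $p$-adic field and let $E$ be a field.
\begin{enumerate}
\item If $\pi$ is irreducible and unitary, then $m(\pi)\leq 1$. If $m(\pi)=1$, then $\pi\simeq\pi^*$.
\item A discrete series $\sigma$ of $G$ is distinguished if and only if $\phi_\sigma$ is conjugate-symplectic and $\epsilon(\sigma)=e(B)$.
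\end{enumerate}
\end{thm}

\begin{rmk}
Each $A$ comes from two algebras $B$. If $n$ is odd, they have opposite signs, so a conjugate-symplectic discrete series occurs in exactly one of the two Weil representations of $G$. If $n$ is even and $G=\GL_m(D')$ with $D'$ a division algebra over $E$, both signs are $(-1)^m$. In this case the root number decides on which inner forms the parameter is distinguished.
\end{rmk}

A tempered representation is a product $\sigma_1\times\dots\times\sigma_k$ of discrete series, which we call its constituents. Each $\sigma_i$ is a representation of the group attached to an algebra $B_i$ that is Brauer equivalent to $B$, so $m(\sigma_i)$ is defined.

\begin{thm}\label{tempered}
Let $F$ and $E$ be as in Theorem \ref{main}. A tempered representation $\pi$ is distinguished if and only if $\pi\simeq\pi^*$ and every constituent $\sigma$ with $\sigma\simeq\sigma^*$ and $m(\sigma)=0$ occurs an even number of times.
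\end{thm}

Now let $E/F$ be a quadratic extension of number fields, and let $B,\psi,\delta$ be global data. Let $\theta$ be the theta functional on the adelic Weil representation. Put $[G]=G(F)\backslash G(\BA)^1$. For a cuspidal representation $\Pi$ of $G(\BA)$ that is trivial on the central subgroup $\BR_{>0}$, consider the period
$$\CP(\xi,f)=\int_{[G]}\overline{\theta(\omega(g)\xi)}f(g)\,dg,\qquad \xi\in\omega,\ f\in\Pi.$$

\begin{thm}\label{global}
Assume that the Jacquet--Langlands transfer of $\Pi$ to $\GL_n(\BA_E)$ is cuspidal and tempered. Then $\CP\neq0$ if and only if the following three conditions hold.
\begin{enumerate}
\item The Asai $L$-function $L(s,\Pi,\As^-)$ has a pole at $s=1$.
\item $L(\frac12,\Pi)\neq0$.
\item At each place $v$ that does not split in $E$, every conjugate-symplectic constituent $\sigma_i$ of $\Pi_v$ satisfies $\epsilon(\sigma_i)=e(B_{v,i})$.
\end{enumerate}
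\end{thm}

\begin{rmk}
The proof also gives an exact Euler factorization of $\CP\otimes\CP$, see \eqref{formula}. Condition (3) can fail when $\Pi_v$ is distinguished, for example when $\Pi_v=\sigma\times\sigma$ with $\sigma$ conjugate-symplectic and $m(\sigma)=0$. An obstruction of this kind was found for symmetric pairs in \cite{MOY}.
\end{rmk}

\begin{rmk}
Theorem \ref{main}(2), and through it Theorem \ref{global}, uses the endoscopic classification for unitary groups \cite{Mok,KMSW}. It therefore depends on the same foundational results as those works, including the twisted weighted fundamental lemma. The classification enters only in Lemma \ref{globalization}.
\end{rmk}

We now describe the proof and the ideas that it borrows. We double the model and detect $m(\sigma)$ by the pole of a zeta integral attached to an open orbit. For symmetric pairs, this use of open intertwining periods and of the Maass--Selberg relations is due to Jacquet--Lapid--Rogawski \cite{JLR}, Matringe \cite{Mat} and Matringe--Offen--Yang \cite{MOY}. We develop it for the Weil representation, where the integral becomes a Godement--Jacquet integral twisted by a matrix coefficient of $\omega$. The parity of its order is compatible with parabolic induction and satisfies a product formula together with the root number. This determines the local signs. The passage from a global identity to a local epsilon dichotomy follows the pattern of Prasad \cite{Pra}.

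\subsection{Organization of the paper}
Section \ref{sec pre} contains the notation, the Weil representation and the case $n=1$. Section \ref{sec strategy} outlines the argument. In Section \ref{sec one}, we prove multiplicity one and compute the Jacquet modules of $\omega$. Sections \ref{sec local} and \ref{sec global} treat the local and global zeta integrals. The main theorems are proved in Section \ref{sec proof}.

\section{Preliminary}\label{sec pre}

\subsection{Notation}
Until the end of Section \ref{sec local}, $F$ is a local field of characteristic $0$ and $E$ is a quadratic \'etale algebra with quadratic character $\eta$. In the split case $E=F\times F$, we take $B=M_2(A_0)$ and $A=A_0\times A_0$, and we only use idempotents of $A$ whose two components have the same rank.

Put $\nu(a)=|\Nrd_{A/E}(a)|_E$. We write $\Delta_P$ for the modulus character of a parabolic subgroup $P$, $\Xi$ for the Harish-Chandra function, and $(\,,)$ for inner products. Parabolic induction and the Jacquet functor $r_P$ are normalized. Discrete series are unitary, and any product of them is irreducible (see \cite{DKV} for the $p$-adic case).

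When $F$ is Archimedean, we use smooth vectors, completed tensor products and continuous forms. By the Banach--Steinhaus theorem, pointwise limits of such forms are continuous, and they commute with tensor products and with integrals over compact groups.

\subsection{The Weil representation}\label{sec weil}
Let $\rho$ be the smooth irreducible representation of the Heisenberg group of $V$, normalized by
$$\rho(x)\rho(y)=\psi(\tfrac12\langle x,y\rangle)\rho(x+y).$$
Left multiplication by $E$ makes $V$ a skew-Hermitian space. Let $\mu$ be a character of $E^\times$ extending $\eta$. Kudla's splitting \cite{Kud94,HKS} gives a Weil representation $\omega_\mu$ of the unitary group of every skew-Hermitian space. These representations are characterized by two properties.
\begin{itemize}
\item[(W1)] They take orthogonal sums to tensor products.
\item[(W2)] If $I$ is isotropic, its stabilizer acts on the $\rho(I)$-coinvariants by the representation $\omega_\mu$ of $I^\perp/I$, twisted by $\mu(\det_I)|\det_I|_E^{1/2}$.
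\end{itemize}
We define
$$\omega(g)=\mu(\Nrd\, g)^{-n}\,\omega_\mu(\mathrm{Ad}\,g).$$
The determinant of $\mathrm{Ad}\,g$ is $(\Nrd\,g/\overline{\Nrd\,g})^n$, so $\omega$ does not depend on $\mu$. It is unitary, and $F^\times$ acts on it by $\eta^n$. It depends only on the orbit of $\psi_E$ under the norms from $E^\times$, since $z\in E^\times$ commutes with $G$ and multiplies the form by $z\bar z$. In the split case, $\omega$ is the natural unitary action on the Schwartz space $\CS(A_0)$.

The map $x\mapsto -jxj^{-1}$ is conjugation by $\delta j$. It is conjugate-linear and changes the sign of $\langle\,,\rangle$. Hence there is an antiunitary operator $J$ with
\begin{equation}\label{J}
J\rho(x)J^{-1}=\rho(-jxj^{-1}),\qquad J\omega(g)J^{-1}=\omega(jgj^{-1}).
\end{equation}
The second identity holds because $\overline{\mu(z)}=\mu(\bar z)$, so that conjugation by $J$ preserves (W1), (W2) and the twist by $\mu^{-n}$. We define a bilinear form $\beta$ on $\omega\otimes\omega$ by $\beta(\xi\otimes J\xi')=(\xi,\xi')$. It is invariant under $\omega(g)\otimes\omega(jgj^{-1})$, and
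\begin{equation}\label{beta}
\beta(\xi\otimes\rho(x)\xi')=\beta(\rho(j^{-1}xj)\xi\otimes\xi').
\end{equation}

Let $1=e_1+e_2$ be a sum of orthogonal idempotents of $A$. Put $B_i=e_iBe_i$, $A_{ik}=e_iAe_k$ and $V_{ik}=e_iVe_k$. Let $G_i,\rho_i,\omega_i,n_i$ be attached to $B_i$. Let $P=MN$ with $M=G_1\times G_2$ and $N=1+A_{12}$. Let $\pr:\omega\to\omega_1\otimes\omega_2$ be the projection to the $\rho(V_{12})$-coinvariants. The formula $\Phi(c)=\pr(\rho(c)\Phi)$ identifies $\omega$ with $\CS(V_{21},\omega_1\otimes\omega_2)$. This is the mixed model.

\begin{lemma}\label{mixed}
For $(a,d)\in M$, $x\in A_{12}$ and $c\in V_{21}$, we have
\begin{align*}
(\omega(a,d)\Phi)(c)&=\Delta_P(a,d)^{1/2}(\omega_1(a)\otimes\omega_2(d))\Phi(d^{-1}ca),\\
(\omega(1+x)\Phi)(c)&=(\rho_1(-xc)\otimes\rho_2(cx))\Phi(c).
\end{align*}
\end{lemma}

\begin{proof}
The determinant of $(a,d)$ on $V_{12}$ is $\Nrd(a)^{n_2}\overline{\Nrd(d)}{}^{-n_1}$. So (W1) and (W2) give $\pr\circ\omega(p)=\Delta_P(p)^{1/2}(\omega_1\otimes\omega_2)(p)\circ\pr$ for $p\in P$. Now use $\rho(c)\omega(p)=\omega(p)\rho(p^{-1}cp)$. For $p=1+x$ we have $p^{-1}cp=c-xc+cx-xcx$. No scalar factor appears, because $\langle xcx,c\rangle=\langle xc,xc\rangle=0$.
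\end{proof}

The same construction applies to any number of idempotents.

\begin{lemma}\label{estimate}
We have $|(\omega(a)\xi,\xi')|\leq C\,\Xi(a)$. In the split case, the right side can be multiplied by $\exp(-\kappa\,|\log|\Nrd(a_1a_2^{-1})||)$ for some $\kappa>0$, where $a=(a_1,a_2)$.
\end{lemma}

\begin{proof}
By the Cartan decomposition, we may take $a$ in a maximal $F$-split torus. Let $E$ be a field, and use the mixed model for a full set of primitive idempotents. Then $a$ acts by unitary dilations on the spaces $V_{ik}$ with $i>k$, and by unitary scalars on the $\omega_i$. As $\dim V_{ik}=\dim A_{ik}$, the coefficient is bounded by a multiple of $\Delta_{P_0}(a)^{1/2}$, where $P_0$ is a minimal parabolic subgroup contracted by $a$. This is $O(\Xi(a))$.

In the split case, let $(x_i)$ and $(y_i)$, $1\le i\le m$, be the logarithmic absolute values of the entries of $a_1$ and $a_2$. The same argument reduces us to the inequality
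$$\sum_{i,k}|x_i-y_k|\geq\sum_{i<k}|x_i-x_k|+\sum_{i<k}|y_i-y_k|+\Big|\sum_i(x_i-y_i)\Big|.$$
Let $u(t)$ and $v(t)$ count the $x_i$ and the $y_i$ that exceed $t$. The inequality follows by integrating $u(m-v)+v(m-u)=u(m-u)+v(m-v)+(u-v)^2$ over $t$.
\end{proof}

\subsection{The local factors}\label{sec factors}
We use Tate's conventions \cite{Tat} with self-dual measures, and we refer to \cite[Sections 3, 5, 7]{GGP} for conjugate self-dual representations. The parameter of $\pi^*$ is the conjugate dual of $\phi_\pi$. An irreducible conjugate self-dual parameter has a sign: $+1$ if it is conjugate-orthogonal, and $-1$ if it is conjugate-symplectic. Since $\psi_E$ is trivial on $F$, we have $\epsilon(\pi)\epsilon(\pi^*)=1$, and $\epsilon(\pi)=1$ if $\phi_\pi$ is conjugate-orthogonal \cite[Proposition 5.2]{GGP}. In the split case, $\epsilon(\pi)=1$ whenever $\pi\simeq\pi^*$.

For tempered $\pi$, put
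$$\CL(s,\pi)=\frac{L(s+\frac12,\phi_\pi)\,L(2s,\As^-\phi_\pi)}{L(2s+1,\As^+\phi_\pi)}.$$
Let $\ell(\pi)$ be the order of its pole at $s=0$. This is the multiplicity of the trivial representation in $\As^-\phi_\pi$. For a discrete series $\sigma$, it is $1$ if $\phi_\sigma$ is conjugate-symplectic and $0$ otherwise. In the split case both Asai representations are the tensor product, and $\ell(\sigma_0\boxtimes\sigma_0^\vee)=1$. We also have
\begin{equation}\label{asai}
\As^\pm(\phi_1\oplus\phi_2)=\As^\pm\phi_1\oplus\As^\pm\phi_2\oplus\Ind_E^F(\phi_1^c\otimes\phi_2).
\end{equation}

\subsection{One-dimensional representations}
In the $p$-adic case, fix a norm $\|\cdot\|$ on $B$.

\begin{lemma}\label{phase}
Let $F$ be $p$-adic. There is $c_0>0$ such that, for every distinguished character $\chi$ of $G$, there is $x\in V$ with
$$\chi(\exp t)=\psi_E(\Trd_{A/E}(tx^2))\quad\text{for all } t\in A \text{ with } \|t\|\leq c_0/\max(1,\|x\|).$$
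In particular, $\|x\|$ tends to infinity with the conductor of $\chi$.
\end{lemma}

\begin{proof}
Choose a lattice $L\subset V$ with $\psi(\frac12\langle L,L\rangle)=1$. The space $\omega^L$ of $\rho(L)$-invariants is nonzero and finite dimensional, so an open subgroup $G_0$ fixes it pointwise. The vectors $\rho(x)u$ with $u\in\omega^L$ span $\omega$, so one of them has nonzero image in $\chi$. If $g\in G_0$ and $gxg^{-1}-x\in L$, then
$$\omega(g)\rho(x)u=\rho(gxg^{-1})u=\psi(\tfrac12\langle gxg^{-1},x\rangle)\rho(x)u.$$
For $g=\exp t$, we have $\frac12\langle gxg^{-1},x\rangle=\Trd_{B/F}(\delta tx^2)+O(\|t\|^2\|x\|^2)$.
\end{proof}

\begin{prop}\label{rank one}
Let $n=1$ and let $E$ be a field. Then $m(\chi)\leq1$, with equality if and only if $\chi|_{F^\times}=\eta$ and $\epsilon(\chi)=e(B)$.
\end{prop}

\begin{proof}
In the $p$-adic case, \cite[Theorem 6.1]{HKS} (see also \cite{Moe,Rog}) gives this statement with $e(B)$ replaced by a sign that does not depend on $\chi$. We check this sign in our normalization. As $\omega$ is infinite dimensional, there is a distinguished $\chi$ of arbitrarily large conductor. Let $x$ be as in Lemma \ref{phase}. Then $x^2\in F^\times$ and $\eta(x^2)=e(B)$. The twisting formula \cite[Lemme 4.16]{Del} gives $\epsilon(\chi)=\mu(x^2)^{-1}\epsilon(\chi\mu^{-1})$. This equals $e(B)$, since $\chi\mu^{-1}$ is conjugate-orthogonal.

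Let $F=\BR$. We may assume that $\psi_E(z)=e^{-4\pi i\,\mathrm{Im}z}$. In the Fock model, $\omega$ is the sum of the characters $\chi_k(z)=(z/|z|)^k$, where $k$ runs over the odd integers of one sign \cite[Section 1.4]{Pau}. Differentiating $\omega(g)\rho(x)=\rho(gxg^{-1})\omega(g)$ shows that the mean value of $k$ on a unit vector $\rho(x)u$ is $-4\pi x^2+O(\|x\|)$. So this sign is $-e(B)$. Finally, $\epsilon(\chi_k)=i^{k+|k|}=-\mathrm{sgn}(k)$.
\end{proof}

\section{The strategy of the proof}\label{sec strategy}
We attach to a tempered representation $\pi$ a zeta integral $Z(s)$ on the doubled group $\GL_2(A)$. Let $d(\pi)$ be the order of $Z(s)/\CL(s,\pi)$ at $s=0$. Locally, we prove that $d$ is additive under parabolic induction and that $d(\sigma)=\ell(\sigma)-m(\sigma)$ for a discrete series $\sigma$. So Theorem \ref{main}(2) amounts to a formula for the sign
$$t(\pi)=(-1)^{d(\pi)}\epsilon(\pi).$$

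Globally, the zeta integral is odd to leading order at $s=0$. This gives $\prod_vt(\Pi_v)=1$ for conjugate self-dual $\Pi$. By additivity and Proposition \ref{rank one}, we know $t$ at the split places and for all products of characters. The product formula then shows that, on discrete series of a given sign, $t$ is a character of the Brauer invariant of $B$. One example determines this character.

\section{Multiplicity one and the Jacquet modules}\label{sec one}
In this section, $F$ is $p$-adic and $E$ is a field. Write $B=\End_D(W)$. Then $W$ is a module over the simple algebra $E\otimes_FD^{\mathrm{op}}$, and $V$ consists of the $D$-linear endomorphisms that are conjugate-linear over $E$.

\subsection{The proof of Theorem \ref{main}(1)}
We use the method of Gelfand and Kazhdan, in the form applied to dual pairs in \cite{LST}.

We first show that every $x\in V$ commutes with an invertible element $y\in V$. The kernels and images of the powers of $x$ are submodules of $W$. So $W$ is the direct sum of a submodule on which $x$ is invertible and of submodules $x^iU_k$ $(0\leq i<k)$, where $x^kU_k=0$ and $x^{k-1}$ is injective on $U_k$. On the first summand take $y=x$. By the Skolem--Noether theorem, each $U_k$ has a conjugate-linear automorphism $y_k$, and we put $y(x^iu)=x^iy_ku$.

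It follows that $j^{-1}xj=(j^{-1}y)x(j^{-1}y)^{-1}$ lies in the $G$-orbit of $x$. The map $x\mapsto j^{-1}xj$ normalizes the action of $G$, its square comes from $G$, and it preserves every orbit. By \cite[Theorems 6.13 and 6.15]{BZ}, it fixes every $G$-invariant distribution on $V$.

The functions $w_{\xi,\xi'}(x)=(\rho(x)\xi,\xi')$ give a $G$-isomorphism $\omega\otimes\bar\omega\simeq\CS(V)$. By \eqref{J}, we have $w_{J\xi',J\xi}(x)=w_{\xi,\xi'}(j^{-1}xj)$. Let $T_1,T_2:\omega\to\pi$ be nonzero $G$-maps. The form $(T_1\xi,T_2\xi')$ is an invariant distribution on $V$, so
$$(T_1\xi,T_2\xi')=(T_1J\xi',T_2J\xi).$$
Both maps are surjective, hence $\ker T_1=J^{-1}\ker T_2$. Thus $\ker T_1$ does not depend on $T_1$, and $m(\pi)\leq1$ by Schur's lemma. Moreover, $J$ induces an antilinear bijection of $\pi$ that carries $\pi(g)$ to $\pi(jgj^{-1})$. So $\pi\simeq\pi^*$. \qed

\subsection{The Jacquet modules}
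The next lemma is an analogue of Kudla's filtration \cite{Kud86}. Keep the notation of Lemma \ref{mixed} and put $W_i=e_iW$. For $c\in V_{21}$, let $Q_1\subset G_1$ and $Q_2\subset G_2$ be the stabilizers of $\ker c$ and $\im c$. Let $\omega_1'$ and $\omega_2'$ be the Weil representations attached to $\End_D(\ker c)$ and $\End_D(W_2/\im c)$. Let $X$ be the set of conjugate-linear isomorphisms from $W_1/\ker c$ to $\im c$.

\begin{lemma}\label{filtration}
The module $r_P(\omega)$ has a finite filtration indexed by the rank of $c\in V_{21}$, with graded pieces
$$\Ind_{Q_1\times Q_2}^M(\omega_1'\otimes\CS(X)\otimes\omega_2').$$
\end{lemma}

\begin{proof}
By Lemma \ref{mixed}, $r_P(\omega)$ is the space of compactly supported sections of an $M$-equivariant sheaf on $V_{21}$. Its fiber at $c$ is the space of coinvariants of $\omega_1\otimes\omega_2$ under
$$I_c=\{(-xc,cx)\mid x\in A_{12}\}.$$
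The $M$-orbits are classified by the rank, so it suffices to compute this fiber.

The space $I_c$ contains the conjugate-linear maps $W_1/\ker c\to\ker c$ and $W_2/\im c\to\im c$. By Lemma \ref{mixed}, the coinvariants under these two subspaces are $\Delta_{Q_1}^{1/2}\Delta_{Q_2}^{1/2}$ times the tensor product of $\omega_1'$, $\omega_2'$ and the Weil representations attached to $W_1/\ker c$ and $\im c$. The rest of $I_c$ acts on the last two factors through the Lagrangian $\{(v,-cvc^{-1})\}$. Their coinvariants form a line. By \eqref{J}, with $c$ in place of $j$, the stabilizer of $c$ acts trivially on this line. Induction in stages gives the lemma.
\end{proof}

\section{The local zeta integrals}\label{sec local}

\subsection{The definition}
Let $B^\square=M_2(B)$, with $E$ embedded by scalar matrices. Then $G^\square=\GL_2(A)$. Let $P=MN$ be its upper triangular parabolic subgroup, with $M=G\times G$, and let $K$ be a maximal compact subgroup in good position. The mixed model gives $\omega^\square=\CS(V,\omega\otimes\omega)$. Put
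$$R=\{(a,jaj^{-1})\mid a\in G\}\ltimes N,\qquad \lambda(\Phi)=\beta(\Phi(j)).$$
By Lemma \ref{mixed} and \eqref{beta}, the functional $\lambda$ is $R$-invariant.

Let $\pi$ be tempered, and let $b:\pi\otimes\pi^*\to\BC$ be the natural pairing. Let $h_s$ be a flat section of $I(\pi,s)=\pi\nu^s\times\pi^*\nu^{-s}$, with restriction $h$ to $K$. We define the $G^\square$-invariant pairing
$$Z(s,\Phi,h)=\int_{R\backslash G^\square}\overline{\lambda(\omega^\square(g)\Phi)}\,b(h_s(g))\,dg=\int_K\zeta(s,\omega^\square(k)\Phi,h(k))\,dk,$$
where, for $u\in\pi\otimes\pi^*$,
$$\zeta(s,\Phi,u)=\int_G\overline{\beta((\omega(a)\otimes1)\Phi(ja))}\;b((\pi(a)\otimes1)u)\,\nu(a)^s\,da.$$
By Lemma \ref{estimate}, the last integrand is bounded by $\Xi(a)^2|\nu(a)^s|$ times a Schwartz function on $A$. The Cartan decomposition then gives absolute convergence for $\mathrm{Re}(s)>0$. A change of $j$ multiplies $Z$ by a function of the form $c_1c_2^s$ with $c_i\neq0$.

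We say that $\pi$ has order $o(\pi)\in\BZ$ if $s^{-o(\pi)}Z(s)$ tends to a nonzero form as $s\to0^+$. In that case we put $d(\pi)=o(\pi)+\ell(\pi)$.

\subsection{The discrete series}
\begin{prop}\label{discrete}
Let $\sigma$ be a discrete series. If $E$ is a field, then $o(\sigma)=-m(\sigma)$. If $E$ is split and $\sigma=\sigma_0\boxtimes\sigma_0^\vee$, then $o(\sigma)=-1$.
\end{prop}

\begin{proof}
Represent $G/F^\times$ by elements $a$ in a compact subset of $A\setminus\{0\}$, and integrate first over $F^\times$. We get the Tate integral of $z\mapsto\Phi(jaz)$ against a unitary character $\chi$ times $|z|^{2ns}$. It equals $\kappa\Phi(0)/s$ plus a term that is bounded and continuous at $s=0$, uniformly in $a$. Here $\kappa\neq0$ exactly when $\chi=1$, that is, when $F^\times$ acts on $\omega$ and on $\sigma$ by the same character.

By Lemma \ref{estimate}, the product of a coefficient of $\omega$ and a coefficient of $\sigma$ is absolutely integrable on $G/F^\times$. It remains so after multiplication by $\log\nu(a)$. Hence
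$$\zeta(s,\Phi,u)=s^{-1}\alpha(\Phi(0),u)+\zeta_1(s,\Phi,u),$$
where $\zeta_1$ has a limit as $s\to0^+$. Here $\alpha=0$ if $\chi\neq1$. If $\chi=1$, then $\alpha$ is given, up to a nonzero constant, by
\begin{equation}\label{alpha}
\int_{G/F^\times}\overline{(\omega(a)\xi,\xi')}\,(\sigma(a)v,v')\,da.
\end{equation}
If $\alpha\neq0$, then $o(\sigma)=-1$. If $\alpha=0$, then $\zeta(0)$ exists, and it is nonzero on some $\Phi$ supported near $j$. In this case $o(\sigma)=0$. In both cases the leading term of $Z$ is nonzero because $h$ is arbitrary.

Let $E$ be a field. If $\alpha\neq0$, then \eqref{alpha} gives an invariant pairing between $\omega$ and $\sigma$, so $m(\sigma)=1$. The converse is clear for $F=\BR$, where $n=1$ and $G/F^\times$ is compact. Let $F$ be $p$-adic, and suppose that $m(\sigma)=1$ and $\alpha=0$. Then $\sigma\simeq\sigma^*$, and we have two $M$-maps $r_P(\omega^\square)\to\sigma\otimes\sigma$. One is given by $\zeta(0)$, and it is nonzero on some $\Phi$ with $\Phi(0)=0$. The other is $\Phi\mapsto(T\otimes T)\Phi(0)$, where $0\neq T\in\Hom_G(\omega,\sigma)$. They are linearly independent, so $m(\sigma\times\sigma)\geq2$. This contradicts Theorem \ref{main}(1) for $B^\square$.

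In the split case, $\omega$ contains $C_c^\infty(A_0^\times)$ with the regular action. For $\xi=\xi'$ in this subspace, Schur orthogonality evaluates \eqref{alpha} as a positive multiple of the squared absolute value of the integral of $\xi$ against a coefficient of $\sigma_0$, for suitable $v=v'$. So $\alpha\neq0$.
\end{proof}

\subsection{The behavior under parabolic induction}
Let $\pi=\pi_1\times\pi_2$ be tempered, and choose $j=j_1+j_2$ with $j_i\in V_{ii}$. Then $G^\square$ has four blocks, and
$$I(\pi,s)=\pi_1\nu^s\times\pi_2\nu^s\times\pi_1^*\nu^{-s}\times\pi_2^*\nu^{-s}.$$
Let $M_{23}(s):I(\pi,s)\to I(\pi_1,s)\times I(\pi_2,s)$ be the standard intertwining operator that exchanges the two middle blocks. Let $P'$ be the parabolic subgroup with blocks $\{1,3\}$ and $\{2,4\}$, and let $\pr':\omega^\square\to\omega_1^\square\otimes\omega_2^\square$ be the corresponding projection. Subscripts $1,2$ on $Z,\lambda,\beta,b$ refer to $\pi_1$ and $\pi_2$.

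\begin{prop}\label{induction}
There is a constant $c\neq0$ such that, for $s>0$,
$$Z(s,\Phi,h)=c\int_{P'\backslash G^\square}(Z_1\otimes Z_2)\big(s,\pr'(\omega^\square(g)\Phi),(M_{23}(s)h)(g)\big)\,dg.$$
\end{prop}

\begin{proof}
Let $N_0$ be the upper triangular unipotent group for the four blocks, and put $N_{ik}=1+A_{ik}$. Let $T$ be the group of elements $\diag(a_1,a_2,j_1a_1j_1^{-1},j_2a_2j_2^{-1})$. Put $\lambda'=(\lambda_1\otimes\lambda_2)\circ\pr'$.

On the left, write $b$ as an integral of $b_1\otimes b_2$ over the flag variety of $G$, and use $N_0=(N_0\cap R)N_{12}$. On the right, unfold $Z_1\otimes Z_2$ and the integral over $N_{32}$ that defines $M_{23}(s)$. Both sides take the form
$$\int_{TN_0\backslash G^\square}\overline{\Lambda(\omega^\square(g)\Phi)}\,(b_1\otimes b_2)(h_s(g))\,dg.$$
The functional $\Lambda$ is, respectively,
\begin{equation}\label{two}
\int_{N_{12}}\lambda(\omega^\square(u)\Phi)\,du\qquad\text{and}\qquad\int_{N_{23}}\lambda'(\omega^\square(u)\Phi)\,du.
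\end{equation}
The unfolding is absolutely convergent. To see this, replace each $\pi_i$ by the spherical principal series with coefficient $\Xi$, and use Lemma \ref{estimate}.

It remains to show that the two functionals in \eqref{two} are proportional. We use the mixed model for the four blocks, so that $\Phi$ is a function on $\bigoplus_{i>k}V_{ik}$ with values in a fourfold tensor product. Let $\beta_{12}$ be $\beta_1$ on the factors $1,3$ tensored with $\beta_2$ on the factors $2,4$. Let $e$ have the entries $j_1\in V_{31}$ and $j_2\in V_{42}$. Up to constants,
$$\lambda(\Phi)=\int_{V_{21}}\beta_{12}\Phi(e+z+z')\,dz,\qquad \lambda'(\Phi)=\int_{V_{32}}\beta_{12}\Phi(e+w)\,dw,$$
where $z'=-j_2zj_1^{-1}\in V_{43}$. The first formula is the inner product in the mixed model. The second is the partial Fourier transform that replaces $V_{23}$ by $V_{32}$.

Computing as in Lemma \ref{mixed}, we find that the two functionals in \eqref{two} are
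\begin{align*}
&\int_{A_{12}}\int_{V_{21}}\beta_{12}\big(\rho_1(-xz)\rho_2(zx)\,\Phi(e+z+z'+(j_1x)_{32})\big)\,dz\,dx,\\
&\int_{A_{23}}\int_{V_{32}}\beta_{12}\big(\rho_2(-yw)\rho_3(wy)\,\Phi(e-(yj_1)_{21}+(j_2y)_{43}+w)\big)\,dw\,dy.
\end{align*}
Both converge absolutely. Substitute $w=j_1x$ and $z=-yj_1$. Then $z'=j_2y$ and $-yw=zx$. By \eqref{beta}, we may replace $\rho_3(wy)$ by $\rho_1(j_1^{-1}wyj_1)=\rho_1(-xz)$. So the integrands agree.
\end{proof}

\begin{cor}\label{additive}
If $E$ is a field and $\pi=\sigma_1\times\dots\times\sigma_k$ is tempered, then
$$d(\pi)=\sum_i(\ell(\sigma_i)-m(\sigma_i)).$$
If $E$ is split and $\pi\simeq\pi^*$ is tempered, then $d(\pi)=0$.
\end{cor}

\begin{proof}
Let $\sigma$ and $\sigma'$ be discrete series of inner forms of general linear groups over a field. The standard intertwining operator on $\sigma\nu^s\times\sigma'\nu^{-s}$ has a simple pole at $s=0$ if $\sigma\simeq\sigma'$, and it is holomorphic there otherwise. Its leading term is an isomorphism. These facts follow from the irreducibility of $\sigma\times\sigma'$ and the theory of Harish-Chandra and Knapp--Stein (see \cite{Wal03} for the $p$-adic case).

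So $s^rM_{23}(s)$ tends to an isomorphism, where $r$ is the multiplicity of the trivial representation in $\Ind_E^F(\phi_{\pi_1}^c\otimes\phi_{\pi_2})$. As $\pr'$ is surjective, Proposition \ref{induction} gives $o(\pi)=o(\pi_1)+o(\pi_2)-r$. By \eqref{asai}, $\ell(\pi)=\ell(\pi_1)+\ell(\pi_2)+r$. Thus $d$ is additive, and we apply Proposition \ref{discrete}.
\end{proof}

\subsection{The unramified computation}
Assume that $p$ is odd, that $E$ is unramified or split, and that $\psi_E$ has conductor $\CO_E$. Assume that $A=M_n(E)$, that $j$ normalizes $M_n(\CO_E)$, and that $j^2=1$. The lattice $M_n(\CO_E)j$ is then self-dual. Let $\Phi^\circ$ be the vector fixed by the corresponding lattice for $B^\square$. It is fixed by $K$. Let $h^\circ$ be a spherical vector, and normalize so that $\lambda(\Phi^\circ)=b(h^\circ(1))=1$. Give the maximal compact subgroups volume $1$.

\begin{prop}\label{unramified}
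If $\pi$ is unramified and tempered, then $Z(s,\Phi^\circ,h^\circ)=\CL(s,\pi)$.
\end{prop}

\begin{proof}
Let $n=1$, and let $q$ be the residue cardinality of $F$. If $E$ is a field, then $\omega(\varpi)=-1$, so $Z=(1+\pi(\varpi)q^{-2s})^{-1}=\CL(s,\pi)$. If $E$ is split, let $x$ and $y$ be the two Satake parameters multiplied by $q^{-s}$. Then
$$Z=\sum_{i,k\geq0}q^{-|i-k|/2}x^iy^k=\frac{1-q^{-1}xy}{(1-xy)(1-q^{-1/2}x)(1-q^{-1/2}y)}=\CL(s,\pi).$$
For general $n$, Proposition \ref{induction}, the Gindikin--Karpelevich formula and \eqref{asai} give the result up to a constant. Both sides tend to $1$ as $s\to+\infty$.
\end{proof}

\section{The global zeta integrals}\label{sec global}
In this section, $F$ is a number field and $\Pi$ is as in Theorem \ref{global}. We assume that $\Pi\simeq\Pi^*$. We use the global Jacquet--Langlands correspondence, together with multiplicity one and strong multiplicity one for $G$ \cite{Bad,BR}. They imply that
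$$b(f\otimes f')=\int_{[G]}f(a)f'(jaj^{-1})\,da$$
is a nonzero pairing on $\Pi\otimes\Pi$. It is a product of the local pairings.

Let $h$ be a $K$-finite vector of $\Pi\times\Pi$, viewed as a function on $N(\BA)M(F)\backslash G^\square(\BA)$. Put $h_s=e^{sH}h$, where $H(n(a,d)k)=\log\nu(ad^{-1})$. Let $E(h,s)$ be the Eisenstein series and $M(s)$ the intertwining operator. They are holomorphic at $s=0$, and they satisfy $E(h,s)=E(M(s)h,-s)$ and $M(-s)M(s)=1$.

\subsection{The intertwining operator}
For $G=\GL_n(E)$, the following lemma is due to Keys and Shahidi \cite{KS}.

\begin{lemma}\label{minus one}
We have $M(0)=-1$.
\end{lemma}

\begin{proof}
As $\Pi\times\Pi$ is irreducible, $M(0)=\pm1$. Similarly, the leading coefficient of the local operator $M_v(s)$ at $s=0$ is a scalar $c_v\neq0$.

Let $w$ be the permutation matrix. Consider the section supported on the open cell whose value at $w\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$ is $\varphi(x)\,u\otimes u$. Here $0\neq u\in\Pi_v$, and $\varphi\geq0$ is a nonzero test function on $A_v$. By the Bruhat decomposition, for $s>0$ the pairing of this section with its image under $M_v(s)$ is
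$$\Pi_v(-1)\int_{A_v}\int_{G_v}\varphi(y)\varphi(y+x)\,|(\Pi_v(x)u,u)|^2\,\nu(x)^{2s}\,d^\times x\,dy.$$
Hence $\Pi_v(-1)c_v>0$. It follows that $\prod_{v\in S}c_v>0$ for a large finite set $S$.

The places outside $S$ contribute $L^S(2s,\Pi\times\Pi^\vee)/L^S(2s+1,\Pi\times\Pi^\vee)$. The complete function $L(z,\Pi\times\Pi^\vee)$ is positive for $z>1$ and has a simple pole at $z=1$. Its root number is $1$ by \cite{BH}, so it is negative for small $z>0$. By temperedness, the local factors are positive for $z>0$. So the contribution of the places outside $S$ is negative for small $s>0$, and $M(0)=-1$.
\end{proof}

\subsection{The functional equation}
For $\mathrm{Re}(s)$ large, define $Z(s,\Phi,h)$ by the adelic version of the integral of Section \ref{sec local}. It converges absolutely, being bounded by the integral of a Schwartz function on $A(\BA)$ against $|\nu^s|$. For factorizable data and $S$ large, Proposition \ref{unramified} gives
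\begin{equation}\label{euler}
Z(s,\Phi,h)=\CL(s,\Pi)\prod_{v\in S}\frac{Z_v(s,\Phi_v,h_v)}{\CL(s,\Pi_v)},\qquad\CL(s,\Pi)=\prod_v\CL(s,\Pi_v).
\end{equation}
We also put
$$C(\Phi,h)=\int_K(\CP\otimes\CP)\big((\omega^\square(k)\Phi)(0),h(k)\big)\,dk.$$
This form is nonzero if and only if $\CP\neq0$.

\begin{prop}\label{functional}
The function $Z(s,\Phi,h)$ is meromorphic on $\BC$ and satisfies
$$Z(s,\Phi,h)=Z(-s,\Phi,M(s)h).$$
It has at most a simple pole at $s=0$. For compatible measures, its residue is $-2C(\Phi,h)$.
\end{prop}

\begin{proof}
The theta series
$$\Theta(g)=\sum_{c\in V(F)}(\theta\otimes\theta)((\omega^\square(g)\Phi)(c))$$
has moderate growth. We compute its constant term $\Theta_P$ term by term, using Lemma \ref{mixed}. There are three cases.
\begin{itemize}
\item The term $c=0$ is $N(\BA)$-invariant.
\item For $c=j$, we average $\theta\otimes\theta$ over the Lagrangian $I_j(F)\backslash I_j(\BA)$. This gives a nonzero functional invariant under $I_j(\BA)$, which we take as $\beta$. So the invertible $c$ contribute $\sum_{\gamma\in G(F)}\lambda(\omega^\square((\gamma,1)g)\Phi)$.
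\item If $c$ is nonzero and not invertible, then $Q_1$ is a proper parabolic subgroup of $G$. Its unipotent radical fixes $c$ and acts trivially on the $I_c$-coinvariants. So the sum over the orbit of $c$ is orthogonal to the cusp forms on $M$.
\end{itemize}
Let $z_t$ lie in the central subgroup $\BR_{>0}^2$ of $M(\BA)$, with $H(z_t)=t$. It follows that
$$\Delta_P(z_t)^{-1/2}\int_K\int_{[G]^2}\overline{\Theta_P(z_tmk)}\,h(mk)\,dm\,dk=C(\Phi,h)+u_h(t),$$
where $\int_\BR u_h(t)e^{st}\,dt=Z(s,\Phi,h)$. The last integral converges absolutely for all large $\mathrm{Re}(s)$. Hence $Y(s,h)=\int_T^\infty u_h(t)e^{st}\,dt$ is entire.

Let $\Lambda^T$ be Arthur's truncation operator, with $T$ large. The function $\Lambda^TE(h,s)$ is rapidly decreasing. So
$$X(s,h)=\int_{[G^\square]}\overline{\Theta(g)}\,\Lambda^TE(g,h,s)\,dg$$
is meromorphic, is holomorphic at $s=0$, and satisfies $X(s,h)=X(-s,M(s)h)$. By \cite[Lemma 4.1]{Art}, for $\mathrm{Re}(s)$ large, $\Lambda^TE(h,s)$ is the sum over $P(F)\backslash G^\square(F)$ of the translates of
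$$h_s\mathbf 1_{H\leq T}-(M(s)h)_{-s}\mathbf 1_{H>T}.$$
We may unfold $X(s,h)$ for $\mathrm{Re}(s)$ large, since $\Theta$ has moderate growth and $h$ is cuspidal on $M$. This gives
\begin{align*}
Z(s,\Phi,h)={}&X(s,h)+Y(s,h)+Y(-s,M(s)h)\\
&-\frac{e^{sT}}{s}C(\Phi,h)+\frac{e^{-sT}}{s}C(\Phi,M(s)h).
\end{align*}
The right side is meromorphic and is invariant under $(s,h)\mapsto(-s,M(s)h)$. Its residue at $0$ is $-2C(\Phi,h)$ by Lemma \ref{minus one}.
\end{proof}

\subsection{The product formula}
Exactly one of the functions $L(z,\Pi,\As^\pm)$ has a pole at $z=1$. This pole is simple, and the other function is nonzero there (see \cite{GS}). Let $\iota(\Pi)=\pm1$ be the sign for which the pole occurs. The functional equation \cite{Sha} shows that each function has the same order at $z=0$ as at $z=1$. Here we use that Shahidi's Asai $\gamma$-factors agree with the Artin factors up to roots of unity \cite{Hen}. Therefore
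$$\mathrm{ord}_{s=0}\,\CL(s,\Pi)=\mathrm{ord}_{s=1/2}\,L(s,\Pi)+\iota(\Pi).$$

\begin{cor}\label{parity}
Put $o(\Pi)=\mathrm{ord}_{s=1/2}\,L(s,\Pi)+\iota(\Pi)+\sum_vd(\Pi_v)$.
\begin{enumerate}
\item We have $\CP\neq0$ if and only if $o(\Pi)=-1$.
\item We have $\prod_vt(\Pi_v)=1$, where $t(\Pi_v)=(-1)^{d(\Pi_v)}\epsilon(\Pi_v)$.
\end{enumerate}
\end{cor}

\begin{proof}
By Corollary \ref{additive} and Proposition \ref{rank one}, $d(\Pi_v)=0$ for almost all $v$. Fix a large set $S$ and consider data that are unramified outside $S$. By \eqref{euler}, $s^{-o(\Pi)}Z(s)$ tends to a nonzero form $Z^0$ as $s\to0^+$. So the minimal order of the meromorphic functions $Z(s,\Phi,h)$ is $o(\Pi)$. Now (1) follows from Proposition \ref{functional}.

The operator $M(s)$ preserves the finite dimensional $K$-isotypic subspaces. Comparing leading terms in the functional equation, we get
$$Z^0(\Phi,h)=(-1)^{o(\Pi)}Z^0(\Phi,M(0)h).$$
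By Lemma \ref{minus one}, $o(\Pi)$ is odd. Thus $\sum_vd(\Pi_v)$ has the same parity as $\mathrm{ord}_{s=1/2}L(s,\Pi)$. Since $L(s,\Pi^\vee)=L(s,\Pi)$, this parity is given by the root number $\prod_v\epsilon(\Pi_v)$.
\end{proof}

\section{The proof of the main theorems}\label{sec proof}

\subsection{Some preparation}
Fix a quadratic extension $E/F$ of $p$-adic fields, the data $\psi,\delta,n$, and a sign $\iota$. We call a pair $(B,\pi)$ \emph{of type $\iota$} in the following two cases.
\begin{itemize}
\item[(a)] $\pi$ is a discrete series whose parameter is conjugate self-dual of sign $\iota$.
\item[(b)] $B=M_n(Q)$ for a quaternion algebra $Q$, possibly split, and $\pi$ is a product of $n$ distinct conjugate self-dual characters of sign $\iota$.
\end{itemize}
Every $B$ occurs in a pair as in (a): take a parameter $\chi\otimes S_n$, where $S_n$ is the irreducible $n$-dimensional representation of $\mathrm{SL}_2(\BC)$. In case (b), Corollary \ref{additive} and Proposition \ref{rank one} give
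\begin{equation}\label{target}
t(\pi)=e(B)\ \text{ if }\iota=-1,\qquad t(\pi)=1\ \text{ if }\iota=+1.
\end{equation}

\begin{lemma}\label{globalization}
Let $(B_i,\pi_i)$, $i=1,2,3$, be pairs of type $\iota$. Assume that $\pi_1$ is a discrete series and that $\sum_i\inv B_i=0$. Then $t(\pi_1)t(\pi_2)t(\pi_3)=1$.
\end{lemma}

\begin{proof}
By Krasner's lemma and weak approximation, there is a totally real field $\dot F$ of even degree, with a CM extension $\dot E$, whose completion at three places $v_1,v_2,v_3$ is $E/F$. We choose the global $\psi$ and $\delta$ so that $\psi_{\dot E}$ agrees with $\psi_E$ at each $v_i$, up to norms. Let $\dot B$ be the central simple algebra of degree $2n$ that is $B_i$ at $v_i$ and is split elsewhere. It contains $\dot E$, because the $v_i$ do not split.

We construct a conjugate self-dual, tempered, cuspidal representation of $\GL_n(\BA_{\dot E})$. Its parameter at $v_i$ will be $\phi_{\pi_i}$, and at every other nonsplit place its constituents will be characters.

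Let $\dot\mu=1$ if $\iota=(-1)^{n-1}$. Otherwise let $\dot\mu$ be a Hecke character of $\dot E$ extending the quadratic character. Let $S$ consist of the $v_i$ and the finite nonsplit places where $\dot E$ or $\dot\mu$ ramifies. As $[\dot F:\mathbb Q]$ is even, there is a unitary group $U$ in $n$ variables that is compact at infinity and quasi-split at all finite places. For $v\in S$, choose a discrete series $\tau_v$ of $U(\dot F_v)$ \cite{Mok}. Its parameter is $\phi_{\pi_i}\otimes\dot\mu_v^{-1}$ if $v=v_i$, and a sum of distinct characters otherwise. Choose a representation $\tau_\infty$ such that, at each real place, any two entries of its infinitesimal character differ by at least $2$.

We apply the trace formula for the compact quotient $[U]$. At infinity we take the conjugate of the character of $\tau_\infty$, and at $v\in S$ a pseudo-coefficient of $\tau_v$. At one split place we take the characteristic function of a small congruence subgroup. Elsewhere we take the unit of the spherical Hecke algebra. Only finitely many rational conjugacy classes meet the support. By shrinking the congruence subgroup, we exclude all of them except the identity, whose contribution is positive. So there is an automorphic representation $\tau'$ with $\tau'_\infty=\tau_\infty$ on which this test function has nonzero trace.

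By \cite{Mok} and \cite[Theorem 1.7.1]{KMSW}, $\tau'$ has a global Arthur parameter. The gaps in the infinitesimal character force it to be generic. So it is an isobaric sum $\Pi'$ of conjugate self-dual cuspidal representations, and each $\tau'_v$ lies in the $L$-packet of $\Pi'_v$. Each summand is regular algebraic up to a twist, hence tempered by \cite[Theorem 1.2]{Car}. Thus $\tau'_v$ is tempered, and so $\tau'_v=\tau_v$ for $v\in S$. The parameter at $v_1$ is irreducible, so $\Pi'$ is cuspidal. Then $\Pi'\otimes\dot\mu$ has the required properties.

This representation is square-integrable wherever the group attached to $\dot B$ is not split. So it is the Jacquet--Langlands transfer of a cuspidal representation $\Pi\simeq\Pi^*$ of that group. We claim that $t(\Pi_v)=1$ for $v\neq v_i$. At a split place, this follows from Corollary \ref{additive} and Section \ref{sec factors}. At a nonsplit place, $\dot B_v$ is split and the constituents are characters. Each conjugate self-dual constituent contributes $1$ by Proposition \ref{rank one}. The others come in pairs $\chi,\chi^*$, and each pair contributes $1$. The lemma now follows from Corollary \ref{parity}(2).
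\end{proof}

\subsection{The proof of Theorem \ref{main}(2)}
By Theorem \ref{main}(1), we may assume that $\phi_\sigma$ is conjugate self-dual, of sign $\iota$. By Corollary \ref{additive},
$$t(\sigma)=(-1)^{1-m(\sigma)}\epsilon(\sigma)\ \text{ if }\iota=-1,\qquad t(\sigma)=(-1)^{m(\sigma)}\ \text{ if }\iota=+1.$$
So the theorem is equivalent to \eqref{target} for the discrete series $\sigma$.

Apply Lemma \ref{globalization} with a pair $(B_3,\pi_3)$ as in (b) and $B_3$ split, so that $t(\pi_3)=1$. We find that $t(\sigma)=t(\pi_2)$ for every pair $(B^{\mathrm{op}},\pi_2)$ of type $\iota$. Hence $t(\sigma)$ depends only on $\iota$ and on $\inv B\in\frac1{2n}\BZ/\BZ$. Applying the lemma to three discrete series shows that it is a homomorphism
$$t_\iota:\tfrac1{2n}\BZ/\BZ\to\{\pm1\}.$$
The only nontrivial homomorphism is $\inv B\mapsto(-1)^{2n\inv B}=e(B)$. It remains to show that $t_{-1}$ is nontrivial and that $t_{+1}$ is trivial.

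If $n$ is odd, $t_\iota$ is determined by its value at $\frac12$. We compute this value by taking $(B_2,\pi_2)$ as in (b), with $Q$ a division algebra. By \eqref{target}, it is $(-1)^n=-1$ for $\iota=-1$, and $1$ for $\iota=+1$.

Let $n$ be even, and let $B$ be the division algebra of invariant $\frac1{2n}$. We claim that $m(\chi\circ\Nrd)=0$ for every character $\chi$ of $E^\times$ of large conductor. Otherwise Lemma \ref{phase} gives elements $x\in V$ of arbitrarily large norm such that $\psi_E(\Trd_{A/E}(tx^2))=1$ for all $t\in A$ with trace $0$ and $\|t\|\leq c_0/\|x\|$. This means that $x^2$ is at distance $O(\|x\|)$ from $E$. After rescaling by $F^\times$ and passing to a limit, we obtain $x\in V$ with $x\neq0$ and $x^2\in E$. Since $x^2$ commutes with $x$, it lies in $F^\times$. So $E$ and $x$ generate a quaternion algebra $Q$, and $B=Q\otimes B'$ with $B'$ of degree $n$. As $n$ is even, this gives $\inv B\in\frac1n\BZ/\BZ$, a contradiction.

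Now take $\chi$ conjugate self-dual of sign $-\iota$ and of large conductor. Then $\sigma=\chi\circ\Nrd$ is a discrete series with parameter $\chi\otimes S_n$, of sign $\iota$. We have $\epsilon(\sigma)=\epsilon(\chi)^n=1$ and $m(\sigma)=0$. Hence $t_{-1}(\frac1{2n})=-1$ and $t_{+1}(\frac1{2n})=1$. \qed

\subsection{The proof of Theorem \ref{tempered}}
The stated condition means that the constituents can be divided into pairs $\sigma,\sigma^*$ and single distinguished representations. Evaluation at $c=0$ in Lemma \ref{mixed} shows that a product of distinguished tempered representations is distinguished. The leading term of $Z(s)$ shows that $\sigma\times\sigma^*$ is distinguished. So the condition is sufficient.

Conversely, let $\pi=\sigma_1\times\pi'$ be distinguished. We argue by induction on the number of constituents. By Frobenius reciprocity, Lemma \ref{filtration} and Bernstein's second adjointness, there is a nonzero map
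$$\omega_1'\otimes\CS(X)\otimes\omega_2'\to r_{\bar Q_1}(\sigma_1)\otimes r_{\bar Q_2}(\pi')$$
for some $c$. The central subgroup $F^\times$ acts on $\omega_1'$ by a unitary character. By Casselman's criterion for $\sigma_1$, this forces $Q_1=G_1$. So $c$ is zero or injective.

If $c=0$, then $\sigma_1$ and $\pi'$ are both distinguished. If $c$ is injective, the maximal $\sigma_1$-isotypic quotient of $\CS(X)$ is $\sigma_1\otimes\sigma_1^*$. So $\sigma_1^*\otimes\omega_2'$ maps onto an irreducible subquotient of $r_{\bar Q_2}(\pi')$ with unitary central character. By the geometric lemma and Casselman's criterion, such a subquotient is obtained by distributing the constituents of $\pi'$ between the two blocks. Thus $\sigma_1^*$ is a constituent of $\pi'$, and the product of the remaining constituents is distinguished. In both cases the induction hypothesis applies. \qed

\subsection{The proof of Theorem \ref{global}}
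Suppose that $\CP\neq0$. Then $\Pi_v\simeq\Pi_v^*$ for almost all $v$, by Theorem \ref{main}(1) at the nonsplit places and by \cite{Min} at the split places. So $\Pi\simeq\Pi^*$. Condition (1) also implies that $\Pi\simeq\Pi^*$ (see \cite{GS}). Hence we may assume this in both directions.

By Theorem \ref{main}(2) and Proposition \ref{rank one}, we have $m(\sigma)\leq\ell(\sigma)$ for every constituent $\sigma$ at a nonsplit place. The inequality is strict exactly when $\sigma$ is conjugate-symplectic with the wrong root number. By Corollary \ref{additive}, $d(\Pi_v)\geq0$ for all $v$, and these numbers all vanish if and only if (3) holds. The function $L(s,\Pi)$ is holomorphic at $s=\frac12$. Therefore $o(\Pi)=-1$ if and only if (1), (2) and (3) hold. The theorem follows from Corollary \ref{parity}(1). \qed

\medskip
Finally, assume that (1) holds. Since $d(\Pi_v)\geq0$, Proposition \ref{functional} and \eqref{euler} give the factorization
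\begin{equation}\label{formula}
C(\Phi,h)=-\frac{L(\frac12,\Pi)\,\mathrm{Res}_{z=0}L(z,\Pi,\As^-)}{4\,L(1,\Pi,\As^+)}\prod_v\lim_{s\to0^+}\frac{Z_v(s,\Phi_v,h_v)}{\CL(s,\Pi_v)}.
\end{equation}

\begin{thebibliography}{KMSW}
\bibitem[Art]{Art} J. Arthur, \emph{A trace formula for reductive groups II}, Compositio Math. 40 (1980).
\bibitem[Bad]{Bad} A. I. Badulescu, \emph{Global Jacquet--Langlands correspondence, multiplicity one and classification of automorphic representations}, Invent. Math. 172 (2008).
\bibitem[BR]{BR} A. I. Badulescu and D. Renard, \emph{Unitary dual of $\GL(n)$ at archimedean places and global Jacquet--Langlands correspondence}, Compositio Math. 146 (2010).
\bibitem[BZSV]{BZSV} D. Ben-Zvi, Y. Sakellaridis and A. Venkatesh, \emph{Relative Langlands duality}, arXiv:2409.04677.
\bibitem[BZ]{BZ} J. Bernstein and A. Zelevinsky, \emph{Representations of the group $\GL(n,F)$ where $F$ is a non-archimedean local field}, Russian Math. Surveys 31 (1976).
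\bibitem[BH]{BH} C. Bushnell and G. Henniart, \emph{Calculs de facteurs epsilon de paires pour $\GL_n$ sur un corps local, I}, Bull. London Math. Soc. 31 (1999).
\bibitem[Car]{Car} A. Caraiani, \emph{Local-global compatibility and the action of monodromy on nearby cycles}, Duke Math. J. 161 (2012).
\bibitem[Del]{Del} P. Deligne, \emph{Les constantes des \'equations fonctionnelles des fonctions $L$}, Lecture Notes in Math. 349 (1973).
\bibitem[DKV]{DKV} P. Deligne, D. Kazhdan and M.-F. Vign\'eras, \emph{Repr\'esentations des alg\`ebres centrales simples $p$-adiques}, Hermann, 1984.
\bibitem[GGP1]{GGP} W. T. Gan, B. Gross and D. Prasad, \emph{Symplectic local root numbers, central critical $L$-values, and restriction problems in the representation theory of classical groups}, Ast\'erisque 346 (2012).
\bibitem[GGP2]{GGP2} W. T. Gan, B. Gross and D. Prasad, \emph{Twisted GGP problems and conjectures}, Compositio Math. 159 (2023).
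\bibitem[GI]{GI} W. T. Gan and A. Ichino, \emph{The Gross--Prasad conjecture and local theta correspondence}, Invent. Math. 206 (2016).
\bibitem[GS]{GS} N. Grbac and F. Shahidi, \emph{Endoscopic transfer for unitary groups and holomorphy of Asai $L$-functions}, Pacific J. Math. 276 (2015).
\bibitem[HKS]{HKS} M. Harris, S. Kudla and W. Sweet, \emph{Theta dichotomy for unitary groups}, J. Amer. Math. Soc. 9 (1996).
\bibitem[Hen]{Hen} G. Henniart, \emph{Correspondance de Langlands et fonctions $L$ des carr\'es ext\'erieur et sym\'etrique}, Int. Math. Res. Not. (2010).
\bibitem[JLR]{JLR} H. Jacquet, E. Lapid and J. Rogawski, \emph{Periods of automorphic forms}, J. Amer. Math. Soc. 12 (1999).
\bibitem[KMSW]{KMSW} T. Kaletha, A. M\'inguez, S. W. Shin and P.-J. White, \emph{Endoscopic classification of representations: inner forms of unitary groups}, arXiv:1409.3731.
\bibitem[KS]{KS} C. D. Keys and F. Shahidi, \emph{Artin $L$-functions and normalization of intertwining operators}, Ann. Sci. \'Ecole Norm. Sup. 21 (1988).
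\bibitem[Kud1]{Kud86} S. Kudla, \emph{On the local theta-correspondence}, Invent. Math. 83 (1986).
\bibitem[Kud2]{Kud94} S. Kudla, \emph{Splitting metaplectic covers of dual reductive pairs}, Israel J. Math. 87 (1994).
\bibitem[Le]{Le} N. H. Le, \emph{The local twisted Gan--Gross--Prasad conjecture for $\GL(V)/U(V)$}, arXiv:2504.21002.
\bibitem[LST]{LST} J.-S. Li, B. Sun and Y. Tian, \emph{The multiplicity one conjecture for local theta correspondences}, Invent. Math. 184 (2011).
\bibitem[Mat]{Mat} N. Matringe, \emph{Gamma factors of intertwining periods and distinction for inner forms of $\GL(n)$}, arXiv:1709.00987.
\bibitem[MOY]{MOY} N. Matringe, O. Offen and C. Yang, \emph{Intertwining periods, $L$-functions and local-global principles for distinction of automorphic representations}, arXiv:2509.00441.
\bibitem[Min]{Min} A. M\'inguez, \emph{Correspondance de Howe explicite: paires duales de type II}, Ann. Sci. \'Ec. Norm. Sup\'er. 41 (2008).
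\bibitem[Moe]{Moe} C. Moen, \emph{The dual pair $(U(1),U(1))$ over a $p$-adic field}, Pacific J. Math. 158 (1993).
\bibitem[Mok]{Mok} C. P. Mok, \emph{Endoscopic classification of representations of quasi-split unitary groups}, Mem. Amer. Math. Soc. 235 (2015).
\bibitem[Pau]{Pau} A. Paul, \emph{Howe correspondence for real unitary groups}, J. Funct. Anal. 159 (1998).
\bibitem[Pra]{Pra} D. Prasad, \emph{Relating invariant linear form and local epsilon factors via global methods}, Duke Math. J. 138 (2007).
\bibitem[Rog]{Rog} J. Rogawski, \emph{The multiplicity formula for $A$-packets}, in The zeta functions of Picard modular surfaces, Montr\'eal, 1992.
\bibitem[Sai]{Sai} H. Saito, \emph{On Tunnell's formula for characters of $\GL(2)$}, Compositio Math. 85 (1993).
\bibitem[Sha]{Sha} F. Shahidi, \emph{A proof of Langlands' conjecture on Plancherel measures; complementary series for $p$-adic groups}, Ann. of Math. 132 (1990).
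\bibitem[Tat]{Tat} J. Tate, \emph{Number theoretic background}, Proc. Sympos. Pure Math. 33, Part 2 (1979).
\bibitem[Tun]{Tun} J. Tunnell, \emph{Local $\epsilon$-factors and characters of $\GL(2)$}, Amer. J. Math. 105 (1983).
\bibitem[Wal1]{Wal85} J.-L. Waldspurger, \emph{Sur les valeurs de certaines fonctions $L$ automorphes en leur centre de sym\'etrie}, Compositio Math. 54 (1985).
\bibitem[Wal2]{Wal03} J.-L. Waldspurger, \emph{La formule de Plancherel pour les groupes $p$-adiques (d'apr\`es Harish-Chandra)}, J. Inst. Math. Jussieu 2 (2003).
\bibitem[Yan]{Yan} T. Yang, \emph{Theta liftings and Hecke $L$-functions}, J. Reine Angew. Math. 485 (1997).
\end{thebibliography}

\end{document}
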